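\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\bigskip}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\db}{\bar\partial}

\title{Einstein Metrics and the Canonical Bundle\\ of a Hermitian Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Every compact complex surface $(M,J)$ carries Riemannian metrics which are
Hermitian, that is, invariant under $J$. Which surfaces carry one that is
also Einstein? K\"ahler-Einstein metrics supply many examples, but the Page
metric \cite{page} on $\CP_2\#\overline{\CP}_2$ shows that there are others.
In 1995, LeBrun \cite{leb} proved that the others are confined to three
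surfaces:

\begin{main}[LeBrun]\label{A}
Suppose that $h$ is a Hermitian, non-K\"ahler Einstein metric on a compact
connected complex surface $(M,J)$. Then $(M,J)$ is the blow-up of $\CP_2$ at
one, two, or three points in general position, and a $2$-torus acts
effectively on $(M,h)$ by isometries.
\end{main}
Points are in general position here if they are distinct and no three lie on
a line. The two-point blow-up was later shown to occur \cite{clw}, and the
three-point blow-up not to occur \cite{leb2}; the classification in
\cite{leb2} starts from Theorem \ref{A}.

The purpose of this note is to give a simpler proof of this theorem. The
argument of \cite{leb}, which is still the one described in \cite{leb2},
draws on a series of separate results. The Goldberg-Sachs theorem
\cite{gs,pb,ag} makes the self-dual Weyl curvature $W_+$ degenerate.
Derdzi\'nski's theorem \cite{der} then produces a conformally related
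K\"ahler metric $g$, except when $W_+\equiv 0$, a case which is treated by
Boyer's theory of anti-self-dual Hermitian surfaces \cite{boy}. A variational
argument shows that $g$ is extremal, Bochner's theorem on Killing fields
gives its scalar curvature a sign, and a calculation with its Ricci tensor
shows that $c_1>0$. The torus finally comes from Calabi's theorem \cite{cal}
that the isometries of $g$ form a maximal compact group of automorphisms.

None of these results will be assumed. Instead, we take the covariant
derivative of the holomorphic $2$-form $dz^1\wedge dz^2$, and obtain two
structure equations. One of them displays a Chern form whose positivity can
be seen by inspection. The other displays a holomorphic vector field, and its
exterior derivative is a single identity whose two components do the work of
the Goldberg-Sachs and Derdzi\'nski theorems. All signs are then fixed, and
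the case $W_+\equiv0$ is excluded, by looking at the maximum of the conformal
factor. The torus requires only an integration by parts and a remark about
$3\times 3$ matrices. Apart from textbook curvature formul\ae, we use only
Myers' theorem, Hodge theory, the Kodaira embedding theorem, and the
classical list of del Pezzo surfaces.

The intermediate statements are known, and the plan of passing through
$c_1>0$ is LeBrun's; what is offered here is a shorter way of obtaining them.
Several of the tools also have precedents. Encoding the Einstein equation in
the connection on self-dual $2$-forms goes back to Pleba\'nski \cite{ple},
and Krasnov and Shaw \cite{ks} have used this formalism to reprove
Derdzi\'nski's results, assuming that $W_+$ is degenerate. As in the classical
proofs of the Goldberg-Sachs theorem, we get the degeneracy from a
compatibility condition for the Bianchi identity. The connection that we use
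on the canonical bundle is familiar from almost-K\"ahler geometry
\cite{leb3}, and a related positivity theorem for $c_1$, concerning
$*$-Einstein surfaces, is due to Grantcharov and Mu\v{s}karov \cite{gm}.
Lemma \ref{calabi} below is the infinitesimal part of Calabi's theorem, and
its proof is a version of the standard one.

\section{The Structure Equations}

Let $(M,J,h)$ be a Hermitian surface, with $2$-form $\omega=h(J\cdot,\cdot)$,
scalar curvature $k$, and canonical bundle $K=\Lambda^{2,0}$. The self-dual
$2$-forms then decompose as
$$\Lambda^+\otimes\mathbb{C}=\mathbb{C}\omega\oplus K\oplus\overline{K}.$$
We will often use the facts that wedging with $\omega$ is injective on
$1$-forms, and that wedging with a non-zero $(2,0)$-form is injective on
$(0,1)$-forms.

Let $\R:\Lambda^2\to\Lambda^2$ be the curvature operator, normalized to be
the identity on the unit sphere. Recall \cite{bes} that $\R$ is self-adjoint,
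that its $\Lambda^+\to\Lambda^+$ block is $W_++\frac{k}{12}$, with $W_+$
trace-free, and that $\R$ preserves $\Lambda^+$ when $h$ is Einstein. The
curvature $R^\nabla(Y,Z)$ of the Levi-Civita connection is the infinitesimal
rotation associated with $\eta=\R(Y\wedge Z)$. This rotation sends
$\varphi\in K$ to
$i\langle\eta,\omega\rangle\varphi-i\langle\eta,\varphi\rangle\omega$, where
the inner product is extended complex-bilinearly. Hence
\begin{equation}\label{curv}
R^\nabla\varphi=i\R(\omega)\otimes\varphi-i\R(\varphi)\otimes\omega .
\end{equation}

Now take $\varphi=dz^1\wedge dz^2$ in local holomorphic coordinates, and
define $N>0$ by $\varphi\wedge\bar\varphi=N\omega^2$. Since $\nabla$
preserves $\Lambda^+$, since $\omega^2$ is parallel, and since
$\varphi\wedge\varphi=\varphi\wedge\omega=0$, there are complex $1$-forms
$\gamma$ and $a$ such that
\begin{equation}\label{conn}
\nabla\varphi=\gamma\otimes\varphi+a\otimes\omega,\qquad
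\nabla\omega=-N^{-1}(\bar a\otimes\varphi+a\otimes\bar\varphi).
\end{equation}
Set $\sigma=\gamma^{0,1}$. The equation $d\varphi=0$ reads
$\sigma\wedge\varphi+a\wedge\omega=0$, and its $(1,2)$-part says that $a$ has
type $(1,0)$. Thus $a=\iota_X\varphi$ for a vector field $X$ of type $(1,0)$,
which is globally defined because $a$ depends tensorially on $\varphi$.
Contracting $X$ into $\varphi\wedge\omega=0$ and
$\varphi\wedge\bar\varphi=N\omega^2$, we obtain
\begin{equation}\label{alg}
\sigma=\iota_X\omega,\qquad a\wedge\omega=-\sigma\wedge\varphi,\qquad
a\wedge\bar\varphi=2N\sigma\wedge\omega .
\end{equation}
In particular, $\theta=\sigma+\bar\sigma$ is a global $1$-form, and
(\ref{conn}) gives
$$d\omega=-2\theta\wedge\omega .$$
So $h$ is K\"ahler if and only if $\theta=0$, or equivalently $a=0$. Finally,
differentiating the first formula in (\ref{conn}) and comparing with
(\ref{curv}) yields the two structure equations
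\begin{align}
-i\,d\gamma&=\R(\omega)+iN^{-1}a\wedge\bar a,\label{one}\\
da-\gamma\wedge a&=-i\R(\varphi).\label{two}
\end{align}

\begin{lem}\label{local}
If $h$ is Einstein, then $\db\sigma=0$, and there is a real function $\kappa$
such that
$$\R(\omega)=\frac{k+2\kappa}{12}\,\omega,\qquad
\R(\varphi)=\frac{k-\kappa}{12}\,\varphi,\qquad d\kappa=3\kappa\theta .$$
\end{lem}

\begin{proof}
The form $\R(\varphi)$ is self-dual, and by (\ref{two}) it has no
$(0,2)$-part. Since $\R$ is real and self-adjoint, we may therefore write
$$\R(\varphi)=\mu\varphi+b\omega,\qquad
\R(\omega)=\lambda\omega+N^{-1}(b\bar\varphi+\bar b\varphi),$$
where $\lambda$ and $\mu$ are real, and the trace $\lambda+2\mu$ is the
constant $k/4$. Set $\kappa=4(\lambda-\mu)$, so that
$\lambda=(k+2\kappa)/12$ and $\mu=(k-\kappa)/12$.

Apply $d-\gamma\wedge$ to (\ref{two}). The left side becomes
$-d\gamma\wedge a$, so (\ref{one}) gives the Bianchi identity
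$$d\R(\varphi)-\gamma\wedge\R(\varphi)=\R(\omega)\wedge a .$$
By (\ref{alg}), this says that
\begin{equation}\label{bianchi}
(\db\mu-\mu\sigma)\wedge\varphi+(db-b\gamma-2b\theta)\wedge\omega
=-\lambda\sigma\wedge\varphi+2b\sigma\wedge\omega .
\end{equation}
The $(1,2)$-part of (\ref{bianchi}) and the $(0,2)$-part of (\ref{one}) are,
respectively,
$$\db b=5b\sigma,\qquad \db\sigma=iN^{-1}b\bar\varphi .$$
Hence
$$0=\db\db b=25b\,\sigma\wedge\sigma+5b\,\db\sigma=5iN^{-1}b^2\bar\varphi,$$
so that $b=0$ and $\db\sigma=0$. What remains of (\ref{bianchi}) is
$\db\mu=(\mu-\lambda)\sigma$, or in other words $\db\kappa=3\kappa\sigma$.
Adding the complex conjugate completes the proof.
\end{proof}

\section{Positivity}

From now on, $(M,J,h)$ will satisfy the hypotheses of Theorem \ref{A}.

\begin{prop}\label{conformal}
The constant $k$ is positive, and $h=s^{-2}g$ for a K\"ahler metric $g$ of
non-constant scalar curvature $s>0$. Moreover, $\kappa=s^3$ and
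$\theta=d\log s$.
\end{prop}

\begin{proof}
The form $d\theta$ has type $(1,1)$ because $\db\sigma=0$, and satisfies
$d\theta\wedge\omega=0$ because $dd\omega=0$. It is therefore anti-self-dual,
so $\|d\theta\|^2=-\int_M d\theta\wedge d\theta=0$. Thus $\theta=d\log u$
locally, for some $u>0$. The metric $g=u^2h$ is K\"ahler, since
$d(u^2\omega)=0$; let $s$ be its scalar curvature.

By Lemma \ref{local}, the $W_+$ of $h$ acts on $K$ by $-\kappa/12$. By
(\ref{two}), applied to $g$ with $a=0$, the $W_+$ of $g$ acts on $K$ by
$-s/12$. The conformal invariance of the Weyl tensor thus gives
$\kappa=u^2s$. The rule $su^3=6\Delta u+ku$ for the conformal change of
scalar curvature \cite{bes}, where $\Delta=d^*d$ is taken with respect to
$h$, now becomes the familiar identity (cf.\ \cite[\S1.1]{ag2})
\begin{equation}\label{yam}
\kappa-k=6u^{-1}\Delta u=6\,(d^*\theta-|\theta|^2).
\end{equation}
Since $\theta\not\equiv0$, integration over $M$ shows that $\kappa(p)<k$ at
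some point $p$.

Along any path, $d\kappa=3\kappa\theta$ is a linear ODE, so $\kappa$ vanishes
either nowhere or everywhere. In the first case,
$\theta=\frac13d\log|\kappa|$. In the second case $k>0$, so $\pi_1(M)$ is
finite by Myers' theorem, and $\theta$ is again exact. We may thus take $u$
to be globally defined, and then $\kappa=cu^3$ for a constant $c$. At a point
$q$ where $u$ is largest, $\Delta u\geq0$, and (\ref{yam}) gives
$$c\,u(q)^3\;\geq\;k\;>\;c\,u(p)^3 .$$
As $u(q)\geq u(p)$, this forces $c>0$, and hence $k>0$. Multiplying $u$ by a
constant, we may arrange that $c=1$. Then $s=u^{-2}\kappa=u$, which is
non-constant because $\theta\not\equiv 0$.
\end{proof}

Let $\Omega=s^2\omega$ be the K\"ahler form of $g$. For any complex function
$f$, define a $(1,0)$ vector field $V_f$ by $\iota_{V_f}\Omega=\db f$. The
two structure equations now yield one conclusion each:

\begin{prop}\label{ample}
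The line bundle $K^{-1}$ is ample, and the vector field $\Xi=V_s$ is
holomorphic and not identically zero.
\end{prop}

\begin{proof}
By (\ref{conn}), $\gamma$ is the connection form of the connection on $K$
obtained from $\nabla$ by orthogonal projection. Hence $-i\,d\gamma$
represents $2\pi c_1(K^{-1})$. But (\ref{one}) says that
$$-i\,d\gamma=\frac{k+2s^3}{12}\,\omega+iN^{-1}a\wedge\bar a ,$$
which is a positive $(1,1)$-form because $a$ has type $(1,0)$. So $K^{-1}$ is
ample by the Kodaira embedding theorem \cite{gh}.

The $(1,1)$-part of (\ref{two}) is $\db a=\sigma\wedge a$. Since
$\sigma=\db\log s$, it follows that $a/s=\iota_{X/s}\varphi$ is holomorphic,
and hence so is $X/s$. By (\ref{alg}), $\iota_{X/s}\Omega=s\sigma=\db s$, so
$X/s=\Xi$. This field is non-zero because $s$ is non-constant.
\end{proof}

\section{Holomorphic Vector Fields}

Let $\mathfrak h$ be the Lie algebra of holomorphic vector fields on $M$, and
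let $H$ be the space of complex functions $f$, of mean zero with respect to
$g$, for which $V_f\in\mathfrak h$. Since $k>0$, we have $b_1(M)=0$, and
Hodge theory gives $H^{0,1}(M)=0$. For $V\in\mathfrak h$, the $\db$-closed
form $\iota_V\Omega$ is therefore $\db$-exact, and so $f\mapsto V_f$ is an
isomorphism $H\to\mathfrak h$.

If $f$ is real and $V_f$ is holomorphic, then $V_f+\overline{V_f}$ preserves
both $J$ and $\Omega$, and so is a Killing field of $g$. In particular,
$\xi=\Xi+\overline\Xi$ is a Killing field. It acts on $H$ as an
$L^2$-skew-adjoint operator, and
$$[\Xi,V_f]=[\xi,V_f]=V_{\xi f}\qquad\mbox{for all } f\in H.$$

\begin{lem}[Calabi]\label{calabi}
The self-adjoint operator $i\xi:H\to H$ is non-negative, and its kernel is
closed under complex conjugation.
\end{lem}

\begin{proof}
We work with $g$, in unitary frames, summing over repeated indices. For a
complex function $f$, set $Q(f)=\int|\nabla^{0,1}\db f|^2$, so that $Q(f)=0$
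exactly when $V_f$ is holomorphic. Integration by parts and the Ricci
identity give Bochner's formula
$$Q(f)=\int\left(|\nabla_\alpha\nabla_{\bar\alpha}f|^2
-r_{\alpha\bar\beta}\,\nabla_{\bar\alpha}f\,\nabla_\beta\bar f\right),$$
where $r$ is the Ricci tensor. The first term is unchanged when $f$ is
replaced by $\bar f$. Subtracting, integrating by parts, and using
$\nabla_\beta r_{\alpha\bar\beta}=\frac12\nabla_\alpha s$ and
$\Xi^\alpha=-i\nabla_{\bar\alpha}s$, we find that
\begin{align*}
Q(\bar f)-Q(f)&=\int r_{\alpha\bar\beta}
\left(\nabla_{\bar\alpha}f\,\nabla_\beta\bar f
-\nabla_\beta f\,\nabla_{\bar\alpha}\bar f\right)\\
&=\frac12\int\bar f\left(\nabla_{\bar\alpha}s\,\nabla_\alpha f
-\nabla_\alpha s\,\nabla_{\bar\alpha}f\right)
=\frac12\int\bar f\,(i\xi f).
\end{align*}
For $f\in H$, we therefore have $\int\bar f\,(i\xi f)=2Q(\bar f)\geq0$. If in
addition $\xi f=0$, then $Q(\bar f)=0$, so $\bar f\in H$; and $\xi\bar f=0$
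because $\xi$ is real.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
A compact complex surface with ample $K^{-1}$ is either $\CP_1\times\CP_1$ or
the blow-up of $\CP_2$ at $m$ distinct points, $0\leq m\leq8$, no three of
which are collinear \cite[Chapter 8]{dol}. By Proposition \ref{ample}, $M$ is
on this list.

If $M$ were $\CP_2$ or $\CP_1\times\CP_1$, then $\mathfrak h$ would be
semi-simple, and $\mathrm{ad}\,\Xi$ would have trace zero. The non-negative
operator $i\xi$ of Lemma \ref{calabi} would then vanish, making $\Xi$ a
non-zero central element of $\mathfrak h$. This is impossible, so $M$ is a
blow-up with $m\geq1$.

The holomorphic vector fields on $M$ are the lifts of those on $\CP_2$ which
vanish at the $m$ points. Thus $\mathfrak h=\mathfrak a/\mathbb{C}I$, where
$\mathfrak a$ is the algebra of $3\times3$ matrices having these points as
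eigenlines. A matrix with four eigenlines, any three of them independent, is
scalar. Since $\Xi\neq0$, we conclude that $m\leq3$.

We may now take the points to be coordinate points, so that $\mathfrak a$
contains the diagonal matrices. The discriminant is then a non-zero
polynomial on $\mathfrak a$, and matrices $A$ with distinct eigenvalues are
dense in $\mathfrak a$. Any such $A$ commutes with the three independent
elements $I,A,A^2$ of $\mathfrak a$. Since the dimension of a kernel is upper
semi-continuous, {\em every} element of $\mathfrak a$ has a centralizer of
dimension at least $3$. Hence the kernel of $\mathrm{ad}\,\Xi$ on
$\mathfrak h$, and so that of $\xi$ on $H$, has dimension at least $2$.

By Lemma \ref{calabi}, the latter kernel is spanned by real functions. These
give us two linearly independent commuting Killing fields of $g$, namely
$\xi$ and $V_f+\overline{V_f}$ for a suitable real $f\in H$ with $\xi f=0$.
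The closure of the group they generate, in the compact isometry group of $g$,
is a torus of dimension at least $2$. This torus preserves the scalar
curvature $s$, and therefore also preserves $h=s^{-2}g$.
\end{proof}

\end{document}
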